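\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Coupled Solutions of the Supersymmetric Sigma Model on All Closed Spin Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-dimensional supersymmetric sigma model, including its quartic curvature term, has infinitely many smooth coupled solutions on every closed spin surface. The target can be any closed manifold of dimension at least two with a metric in a $C^\infty$ open and dense set, or any non-flat locally symmetric space. The solutions bifurcate from Killing spinors, and the bifurcation parameter is a covering degree that is allowed to be real.
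\end{abstract}

\section{Introduction}

The supersymmetric nonlinear sigma model couples a map $\phi:M\to N$, from a spin manifold to a Riemannian manifold $(N,g)$, to a spinor field $\psi$ with values in $\phi^*TN$. With commuting spinors, its Lagrangian is
\begin{equation}\label{action}
\Lag(\phi,\psi)=\frac12\int_M|d\phi|^2+\frac12\int_M\langle\psi,\D_\phi\psi\rangle-\frac1{12}\int_M\Rm(\psi).
\end{equation}
Here $\D_\phi$ is the Dirac operator twisted by $\phi^*TN$, and the spinor bundle carries its real scalar product, the real part of the Hermitian one. If $\psi=\sum_A s_A\otimes\psi_A$ in a real orthonormal frame $(s_A)$ of spinors, the curvature term is
$$\Rm(\psi)=R_{ikjl}\langle\psi^i,\psi^j\rangle\langle\psi^k,\psi^l\rangle=\sum_{A,B}\langle R(\psi_A,\psi_B)\psi_B,\psi_A\rangle .$$
Critical points of \eqref{action} are known as Dirac-harmonic maps with curvature term \cite{CJW}. We simply call them \emph{solutions}. A solution is \emph{coupled} if $\phi$ is not a harmonic map, that is, if the spinor really acts on the map.

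For $M=S^1$, Isobe \cite{I} and Isobe and Maalaoui \cite{IM} developed a variational theory in which $\Rm/12$ is replaced by a super-quadratic function $H$. The Lagrangian \eqref{action} motivates \cite{IM}, but it does not satisfy the hypotheses made there. Indeed, $\Rm$ vanishes on all spinors $s\otimes v$ and changes sign with the sectional curvature. When $M$ is a surface, which is the main case of interest, $\Rm$ also has critical growth.

Most existence results concern the Lagrangian without curvature term, introduced in \cite{CJLW}. Index theory gives uncoupled solutions \cite{AG}, and Ammann \cite{A} asked whether coupled ones exist on closed manifolds. B\'ek\'esi \cite{Be} recently constructed examples on product manifolds. Jost and Zhu \cite{JZ1,JZ2} then proved general existence theorems when $M$ is a torus and $N$ is a surface. For the full Lagrangian \eqref{action}, there are Liouville theorems and an analytic theory of given solutions, see \cite{CJW,Br,JKTWZ}. To our knowledge, however, no coupled solution on a closed surface was known, for any target.

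Our main results are the following. A closed spin surface means a closed connected oriented surface with an arbitrary metric and an arbitrary spin structure.

\begin{theorem}\label{main}
Let $N$ be a closed manifold of dimension $n\ge2$. There is a $C^\infty$ open and dense set $\mathcal G$ of Riemannian metrics on $N$ with the following property. For every $g\in\mathcal G$ and every closed spin surface $M$, the Lagrangian \eqref{action} has a sequence of smooth coupled solutions $(\phi_i,\psi_i)$ such that
\begin{equation}\label{concl}
\int_M|d\phi_i|^2\to\infty,\qquad 0<\operatorname{diam}\phi_i(M)\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{sym}
The same conclusion holds, for every closed spin surface $M$, if $(N,g)$ is any non-flat locally symmetric space.
\end{theorem}

By \eqref{concl}, the maps $\phi_i$ have infinitely many different images. There is no assumption on the topology of $N$ or on the sign of its curvature. In particular, we obtain coupled solutions on $S^2$ for aspherical targets, which contain no non-constant harmonic sphere. Theorem \ref{sym} includes the models with target $S^n$ and $\C P^n$, as well as hyperbolic manifolds. Some condition on $g$ is needed, since all solutions are uncoupled when $g$ is flat.

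Let us describe the proof. A critical plane of the sectional curvature, with non-zero curvature, gives a solution on $S^2$ made of a constant map and a Killing spinor. The conformally invariant problem has no parameter along which this solution could bifurcate. We create one by pulling the solution back under $z\mapsto z^{2m}$ with $m$ \emph{real}. The resulting spinor is multivalued, but only by a phase, and this is a symmetry of \eqref{action}. The second variation separates into explicit Hermitian matrices. At a plane of minimal curvature, one of them must degenerate for some $m<\frac13$. For a generic metric, this produces a branch of non-constant maps along which $m$ varies. At suitable rational values of $m$, a finite cover closes up to a smooth solution on $S^2$. Finally, every spin surface is a branched cover of $S^2$ in a way that respects spinors.

Two ingredients are classical. The coverings are those with odd ramification indices, and their construction from spinors with exact square goes back at least to Artebani and Pirola \cite{AP}. The last step of the analysis is bifurcation from a simple eigenvalue, as in Crandall and Rabinowitz \cite{CR}.

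The paper has four parts:
\begin{itemize}
\item Section 2 reduces the problem to a twisted problem on a cylinder.
\item Section 3 computes the second variation at the twisted Killing spinors.
\item Section 4 shows that, after a small conformal change of $g$, the second variation has a simple degeneracy that moves the map.
\item Section 5 contains the bifurcation argument and the proofs of the theorems.
\end{itemize}

\section{Reduction to a twisted problem on the cylinder}

The Euler-Lagrange equations of \eqref{action} have the form
\begin{equation}\label{EL}
\tau(\phi)=R*d\phi*\psi*\psi+\nabla R*\psi*\psi*\psi*\psi,\qquad \D_\phi\psi=R*\psi*\psi*\psi,
\end{equation}
where $\tau$ is the tension field and $*$ denotes contractions. On a surface they are conformally invariant, with $\psi$ of weight $\frac12$ \cite{CJW}. They are also unchanged when $g$ is multiplied by a positive constant.

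\subsection{Branched coverings}

\begin{lemma}\label{cover}
Let $M$ be a closed spin surface. There are holomorphic maps $F:M\to S^2$ of arbitrarily large degree such that every smooth solution $(\phi,\psi)$ on $S^2$ induces a smooth solution on $M$ with map $\phi\circ F$.
\end{lemma}
\textit{Proof.} Let $\gamma$ be the genus of $M$, and let $S$ be the holomorphic square root of the canonical bundle given by the spin structure. In conformally invariant terms, spinors are sections of $S\oplus\bar S$. Fix $x_0\in M$. By the Riemann-Roch theorem, the meromorphic sections $s$ of $S$ with no pole except one of order at most $2\gamma+1$ at $x_0$ form a space of dimension at least $2\gamma+1$. The $1$-form $s^2$ has at most one pole, so it has no residue. Its periods are $2\gamma$ homogeneous quadratic polynomials in $s$, which have a common zero $s\ne0$. Hence $s^2=dF$ for a non-constant meromorphic function $F$. Replacing $(F,s)$ by $(F^{2l+1},\sqrt{2l+1}\,F^ls)$ makes the degree as large as we wish.

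The rule $(dz)^{1/2}\mapsto s$ defines a holomorphic bundle map $F^*S_{S^2}\to S$. Indeed, near a pole of $F$ the frame $z^{-1}(dz)^{1/2}$ goes to $s/F$, whose square $-d(1/F)$ is holomorphic. So the pull-back of $\psi$ is smooth. Away from the branch points, $F$ is a local conformal isomorphism of spin surfaces. Thus the pulled back pair solves \eqref{EL} there, and everywhere by continuity. \hfill$\Box$

\subsection{Twisted solutions}

Let $\mathcal C=\R\times\R/2\pi\Z$ be the flat cylinder, with coordinates $(t,\theta)$. For $0<m<\frac12$ and a $2\pi$-periodic section $\Psi$ of $\C^2\otimes\phi^*TN$, put
$$\D_m\Psi=\mathsf J\nabla_t\Psi+\mathsf T(-i\nabla_\theta+m)\Psi,\qquad
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \mathsf T=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The same formula with $m=0$ is the twisted Dirac operator of the flat plane. Given $\eps=\pm1$, the substitution
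\begin{equation}\label{subst}
\psi=\sqrt6\,\operatorname{diag}(1,\eps)\,e^{im\theta}\,\Psi
\end{equation}
turns the density in \eqref{action} into that of
\begin{equation}\label{Lm}
\Lag_m(\phi,\Psi)=\int_{\mathcal C}\Big(\frac12|d\phi|^2+3\eps\langle\Psi,\D_m\Psi\rangle-3\Rm(\Psi)\Big)\,dt\,d\theta .
\end{equation}
This functional is invariant under rotations in $\theta$, under the phase rotations $\Psi\mapsto e^{i\vartheta}\Psi$, and under the reflection $(\phi,\Psi)(t,\theta)\mapsto(\phi,\mathsf T\Psi)(-t,\theta)$.

We work near a point $p\in N$. We write $\phi=\exp_pu$ and trivialize $TN$ by radial parallel transport, so that $\Psi$ takes values in $\C^2\otimes_\C T_p^\C N$. Fix $\alpha\in(0,1)$ and $0<\kappa<m$. Let $C^{l,\alpha}_\kappa$ be the space of functions $f$ with $\cosh(\kappa t)f\in C^{l,\alpha}(\mathcal C)$. We define
$$\X\subset(T_pN\oplus C^{2,\alpha}_\kappa)\times C^{1,\alpha}_\kappa,\qquad \Y\subset C^{0,\alpha}_\kappa\times C^{0,\alpha}_\kappa$$
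as the subspaces fixed by the reflection. The summand $T_pN$ consists of constants. On the open subset of $\X$ where $u$ is small, $\Lag_m$ is smooth, and its $L^2$-gradient is a smooth map into $\Y$. The zeros of this map are called \emph{$m$-twisted solutions}.

We say that $m$ is \emph{admissible} if $m=l/2k$ with $l,k$ positive integers and $l$ odd. Admissible numbers are dense in $(0,\frac12)$.

\begin{lemma}\label{close}
If $m$ is admissible, every $m$-twisted solution induces a smooth solution on $S^2$, whose image is the closure of $\phi(\mathcal C)$.
\end{lemma}
\textit{Proof.} Define $\psi$ on $\R^2$ by \eqref{subst} and consider the solution $(\phi,\sqrt k\,\psi)(kt,k\theta)$. Its spinor is antiperiodic in $\theta$. With $z=e^{t+i\theta}$, it is therefore a solution on $S^2\setminus\{0,\infty\}$ for the spin structure of $S^2$.

Near $z=0$ the map is continuous, and $|d\phi|+|\psi|^2=O(|z|^{k\kappa-1})$ in the Euclidean metric. Hence $|d\phi|+|\psi|^2\in L^q$ for some $q>2$. The boundary terms on small circles tend to zero, so \eqref{EL} holds in distributions across $0$. In coordinates on $N$, it gives
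$$|\Delta\phi|\le C(|d\phi|^2+|\psi|^4),\qquad|\D\psi|\le C(|d\phi||\psi|+|\psi|^3),$$
with $\D$ the untwisted operator. Elliptic regularity and the Sobolev embedding improve $1/q$ to $2/q-1/2$, as long as this is positive. After finitely many steps we reach every finite $q$, and Schauder estimates give smoothness. The point $\infty$ is treated in the same way. \hfill$\Box$

\section{The second variation at a Killing spinor}

\subsection{Solutions with constant map}

Let $\sigma\subset T_pN$ be a critical point of the sectional curvature $K$ on the Grassmann bundle of $2$-planes, with $K(\sigma)\neq0$. We call it a \emph{critical plane}, and we scale $g$ so that $K(\sigma)=\eps=\pm1$. Let $e_1,e_2$ be an orthonormal basis of $\sigma$, and put $\zeta=(e_1+ie_2)/\sqrt2$. Criticality in the fibre means that $R(e_1,e_2)$ preserves $\sigma$. We attach three objects to $\sigma$.
\begin{itemize}
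\item The skew endomorphism $\Omega=\eps R(e_1,e_2)$. It satisfies $\Omega\zeta=i\zeta$.
\item The real quadratic form $P(u,v_1,v_2)$, for $u\in T_pN$ and $v_a\in\sigma^\perp$. It is the second order Taylor term of the curvature of the plane $\operatorname{span}(e_1+v_1,e_2+v_2)$, transported radially to $\exp_pu$.
\item The Hermitian form $Q(z)=\sum_{a=1}^2\big(\langle R(e_a,z)\bar z,e_a\rangle-\eps|z|^2\big)$ on $(\sigma^\perp)^\C$.
\end{itemize}
If $\sigma$ is a global minimum of $K$, then $P\ge0$ and $Q\geq0$.

Define $\beta(t)\in(0,\pi)$ by $\cos\beta=-\tanh(2mt)$, and put $V=\beta'=2m\sin\beta$ and
$$\chi=\sqrt V\begin{pmatrix}\sin(\beta/2)\\ \cos(\beta/2)\end{pmatrix},\qquad
\chi^\perp=\sqrt V\begin{pmatrix}\cos(\beta/2)\\ -\sin(\beta/2)\end{pmatrix}.$$
Both decay like $e^{-m|t|}$. For the flat connection, direct differentiation gives
\begin{gather*}
\D_m\chi=V\chi,\qquad \D_m\chi^\perp=V\cot\beta\,\chi,\qquad \mathsf J\chi=-\chi^\perp,\qquad \mathsf J\chi^\perp=\chi,\\
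\mathsf T\chi=\sin\beta\,\chi+\cos\beta\,\chi^\perp,\qquad \mathsf T\chi^\perp=\cos\beta\,\chi-\sin\beta\,\chi^\perp .
\end{gather*}
Write a spinor as $w\chi+z\chi^\perp$, with $w,z$ proportional to $e^{ik\theta}$, and put $\mu=k/2m$. These identities show that $V^{-1}\D_m$ acts on $(w,z)$ by
\begin{equation}\label{matrixD}
\mathcal D=\begin{pmatrix}1+\mu&B_\mu^*\\ B_\mu&-\mu\end{pmatrix},\qquad
B_\mu=-\partial_\beta+\mu\cot\beta,\quad B_\mu^*=\partial_\beta+(\mu+1)\cot\beta .
\end{equation}
Here $B_\mu^*$ is the adjoint of $B_\mu$ for the measure $\sin\beta\,d\beta$. The spinor is fixed by the reflection exactly when $w$ is even and $z$ is odd in $t$.

We set $\Psi_m=\chi\otimes\zeta$ and $x_m=(0,\Psi_m)\in\X$. For $m=\frac12$, this would be a Killing spinor on the round sphere.

\subsection{The quadratic part of the action}

Consider $(u,\Psi)$ with $\Psi=\chi\otimes(\zeta+w)+\chi^\perp\otimes z$, where $w,z$ take values in $T_p^\C N$. Decompose
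$$w=w_1\zeta+w_2\bar\zeta+w^\perp,\qquad z=z_1\zeta+z_2\bar\zeta+z^\perp,\qquad w^\perp=(v_1+iv_2)/\sqrt2,$$
with $v_1,v_2\in\sigma^\perp$ real.

\begin{lemma}\label{hess}
The point $x_m$ is an $m$-twisted solution. The second order Taylor term of $\Lag_m$ at $x_m$ is $2m\iint\mathfrak q\,\sin\beta\,d\beta\,d\theta$, where
\begin{align*}
\mathfrak q={}&\frac12\Big(|u_\beta|^2+\frac{|u_\theta|^2}{V^2}\Big)+\frac3{4m}\langle\Omega u_\theta,u\rangle-\frac32P(u,v_1,v_2)-3Q(z^\perp)\\
&+3\eps\Big(\langle(w,z),\mathcal D(w,z)\rangle-|w|^2-2(\re w_1)^2+2|w_2|^2-|z|^2-|z^\perp|^2\Big).
\end{align*}
\end{lemma}
\textit{Proof.} Write $\zeta+w=(E_1+iE_2)/\sqrt2$ with $E_a$ real. Since $\chi\perp\chi^\perp$, the Gram matrix $(\langle\Psi^i,\Psi^j\rangle)$ equals $V\big(\frac12\sum_aE_aE_a^T+\re zz^*\big)$. Hence, up to terms of third order,
$$V^{-2}\Rm(\Psi)=\frac12K(E_1\wedge E_2)\,|E_1\wedge E_2|^2+\sum_a\langle R(e_a,z)\bar z,e_a\rangle .$$
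By criticality, $K(E_1\wedge E_2)=\eps+P(u,v_1,v_2)$ to this order, and the last sum is $\eps(|z|^2+|z^\perp|^2)+Q(z^\perp)$. Denoting the complex bilinear product by a dot, we also have
\begin{align*}
|E_1\wedge E_2|^2&=|\zeta+w|^4-|(\zeta+w)\cdot(\zeta+w)|^2\\
&=1+4\re w_1+2|w|^2+4(\re w_1)^2-4|w_2|^2+O(|w|^3).
\end{align*}
The linear term of $-3\Rm$ is thus $-6\eps V^2\re w_1$. It cancels the linear term of $3\eps\langle\Psi,\D_m\Psi\rangle$, so $x_m$ is a solution.

In the radial frame, the connection form is $\frac12R(u,du)+O(|u|^2|du|)$. For a real skew $A$, the Hermitian product of $A\zeta$ with $\zeta$ is $i\langle Ae_2,e_1\rangle$. Moreover $\langle\mathsf J\chi,\chi\rangle=0$ and $\langle\mathsf T\chi,\chi\rangle=V\sin\beta$. So the connection contributes
$$\frac{3\eps}2V\sin\beta\,\langle R(u,u_\theta)e_2,e_1\rangle=\frac{3}{4m}V^2\langle\Omega u_\theta,u\rangle$$
to the second order term. It remains to use \eqref{matrixD} and $V^2dt=2m\sin\beta\,d\beta$. \hfill$\Box$

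\subsection{Separation of variables}

The operator
$$\Lambda_\mu=-\frac1{\sin\beta}\partial_\beta\sin\beta\,\partial_\beta+\frac{\mu^2}{\sin^2\beta}$$
has an orthonormal eigenbasis in $L^2(\sin\beta\,d\beta)$, consisting of the functions $\sin^{|\mu|}\beta$ times the Gegenbauer polynomials in $\cos\beta$. The one of degree $l$ has eigenvalue $(|\mu|+l)(|\mu|+l+1)$ and the parity of $l$. We denote the even ones by $Y_j$, $j\ge0$. They have eigenvalue
$$\lambda=(|\mu|+2j)(|\mu|+2j+1).$$
One checks that $B_\mu^*B_\mu=\Lambda_\mu-\mu(\mu+1)$ and $B_\mu B_\mu^*=\Lambda_{\mu+1}-\mu(\mu+1)$. Put
$$b_\mu=\big(\lambda-\mu(\mu+1)\big)^{1/2},\qquad Z_{j,\mu}=b_\mu^{-1}B_\mu Y_j .$$
When $b_\mu=0$, that is, when $j=0$ and $\mu\ge0$, the function $Z_{j,\mu}$ and its coefficient are omitted. Since $m<\frac12$, we have $\mu=0$ or $|\mu|>1$. Comparing eigenvalues then shows that the $Z_{j,\mu}$ are exactly the odd members of the eigenbasis of $\Lambda_{\mu+1}$.

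For $k\ge1$ and $j\ge0$, put $r=k/2m$. The $(k,j)$-\emph{block} consists of the variations
$$(u e^{ik\theta}+\bar ue^{-ik\theta})Y_j,\qquad (w_+e^{ik\theta}+\bar w_-e^{-ik\theta})Y_j,\qquad z_+e^{ik\theta}Z_{j,r}+\bar z_-e^{-ik\theta}Z_{j,-r},$$
with constant vectors $u,w_\pm,z_\pm\in T_p^\C N$. The $(0,j)$-block consists of $(uY_j,wY_j,zZ_{j,0})$ with $u$ real. All blocks lie in $\X$, and they are mutually orthogonal for the second variation. In each of them, the $\zeta$- and $\bar\zeta$-components of $w,z$ decouple from the other variables.

For $k\ge1$, the other variables are $u\in T_p^\C N$ and $w_\pm,z_\pm\in(\sigma^\perp)^\C$. By Lemma \ref{hess}, they carry $4\pi m$ times the Hermitian form
\begin{equation}\label{q}
q_j(r)=\lambda|u|^2+3r\langle i\Omega u,u\rangle+3\eps\,s^0_j(r)-3P(u,v_1,v_2)-3Q(z_+)-3Q(z_-),
\end{equation}
where
$$s^0_j(r)=\sum_\pm\Big(\pm r|w_\pm|^2+2b_{\pm r}\re\langle w_\pm,z_\pm\rangle-(2\pm r)|z_\pm|^2\Big).$$
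Here $v_1=(w_++w_-)/\sqrt2$, $v_2=(w_+-w_-)/(\sqrt2\,i)$, and $P$ is extended as a Hermitian form. We regard $q_j$ as a real analytic function of $r>1$. For $k=0$, we get in the same way the real form
\begin{equation}\label{n}
n_j=\frac\lambda2|u|^2+6\eps\big(\sqrt\lambda\,\re\langle w,z\rangle-|z|^2\big)-\frac32P(u,v_1,v_2)-3Q(z),
\end{equation}
with $\lambda=2j(2j+1)$ and $w,z\in(\sigma^\perp)^\C$. It does not depend on $m$, and $n_0=-\frac32P$.

\begin{proposition}\label{kernel}
The linearization $\mathcal H_m:\X\to\Y$ of the gradient of $\Lag_m$ at $x_m$ is symmetric for the $L^2$ pairing, and Fredholm of index zero. Moreover,
$$\ker\mathcal H_m=\R\,(0,i\Psi_m)\oplus\bigoplus_{j\ge0}\ker n_j\oplus\bigoplus_{k\ge1,\ j\ge0}\ker q_j(k/2m).$$
\end{proposition}
\textit{Proof.} The operator $\mathcal H_m$ differs from $(-\Delta)\oplus6\eps\D_m$ by lower order terms with exponentially decaying coefficients. Those that act on $u$ are $O(e^{-3m|t|})$. So the difference is compact. We use the standard theory of translation invariant elliptic operators on cylinders \cite{LM}. The indicial roots of $\D_m$ are $\pm(k+m)$, $k\in\Z$, so $\D_m$ is invertible for $\kappa<m$. On even functions, the kernel of $\Delta$ consists of the constants, and its range consists of the functions of integral zero. Hence the index is zero. Symmetry follows by integration by parts.

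The components $u,w,z$ of an element of $\X$ are square integrable for $\sin\beta\,d\beta\,d\theta$, and the blocks are complete. Testing against the blocks, we see that $\ker\mathcal H_m$ is the sum of the kernels in the blocks. It remains to examine the $\zeta$- and $\bar\zeta$-components.

In both, the coefficient of $|z|^2$ in the mode $\mu$ is $-(\mu+1)\neq0$, apart from the factor $3\eps$. So we can eliminate $z=b_\mu w/(\mu+1)$. For $w_2$, this leaves the coefficient
$$\mu+2+\frac{b_\mu^2}{\mu+1}=\frac{\lambda+2(\mu+1)}{\mu+1},$$
which is non-zero because $\lambda\geq|\mu|(|\mu|+1)$. For $w_1$ and $k\ge1$, it leaves
$$\frac\lambda{1+r}|w_+|^2+\frac\lambda{1-r}|w_-|^2-|w_++w_-|^2 .$$
The determinant is $\lambda(\lambda-2)/(1-r^2)$, and it is non-zero because $\lambda\ge r(r+1)>2$. For $w_1$ and $k=0$, it leaves $\lambda|w_1|^2-2(\re w_1)^2$ with $\lambda\in\{0,6,20,\dots\}$. The only kernel is then $\lambda=0$ and $w_1\in i\R$, which is the direction $i\Psi_m$. \hfill$\Box$

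\section{Simple crossings exist for a dense set of metrics}

\begin{definition}\label{simple}
A \emph{simple crossing} is a critical plane $\sigma$ together with a number $r_*>1$ such that:
\begin{enumerate}[(i)]
\item the kernel of $q_0(r_*)$ is a complex line, spanned by a vector $\xi$ whose $u$-component is non-zero, and $\frac{d}{dr}q_0(r)[\xi]\neq0$ at $r=r_*$;
\item $q_j(kr_*)$ is non-degenerate for all $k\ge1$, $j\ge0$ with $(k,j)\ne(1,0)$;
\item $n_j$ is non-degenerate for all $j\ge0$.
\end{enumerate}
\end{definition}

\subsection{Conformal perturbations}

Take normal coordinates $x$ at $p$ whose first two directions are $e_1,e_2$. Let $f$ be a smooth function that agrees near $p$ with a homogeneous polynomial of degree $d\ge2$. The conformal transformation law shows that, in passing to $e^{2f}g$, the curvature of a plane $\sigma'$ at $x$ changes by
\begin{equation}\label{conf}
-\tr_{\sigma'}\partial^2f(x)+O(|x|^d).
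\end{equation}
Every homogeneous polynomial is $(\partial_1^2+\partial_2^2)$ of a homogeneous polynomial. This gives the following four perturbations, all arbitrarily small in $C^\infty$. By \eqref{conf}, in each of them $\sigma$ remains a critical plane of curvature $\eps$.

\begin{enumerate}[(a)]
\item $f=-\frac\delta2\sum_{l\ge3}x_l^2$. Then $P(0,v_1,v_2)$ increases by $\delta(|v_1|^2+|v_2|^2)$, and $Q$ increases by $2\delta|z|^2$. The other coefficients of $P$ change by $O(\delta)$.
\item $f=\frac\delta2x_ax_l^2$, with $a\le2<l$. Then $P$ changes by $-2\delta\,u_l\,(v_a)_l$, while $\Omega$ and $Q$ are unchanged.
\item $d=4$ and $(\partial_1^2+\partial_2^2)f=-\frac13A$, for a small real quadratic form $A$ on $T_pN$. Then $\Omega$ and $Q$ are unchanged, and $P$ increases by $\frac13A(u)$. So all $q_j$ change by $-A(u)$, and all $n_j$ by $-\frac12A(u)$.
\item $d=6$ and $(\partial_1^2+\partial_2^2)f=-\delta|x|^4$. Then $\Omega,P,Q$ are unchanged. This perturbation will be used in Section 5.
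\end{enumerate}

\subsection{Construction of a simple crossing}

Let $s_j(r)$ be the restriction of $q_j(r)$ to $u=0$. Where $s_j(r)$ is invertible, let $\Gamma_j(r)$ be its Schur complement in $q_j(r)$, which is a Hermitian form on $T_p^\C N$. We write $\operatorname{ind}$ for the number of negative eigenvalues. Then
\begin{equation}\label{schur}
\operatorname{ind}q_j=\operatorname{ind}s_j+\operatorname{ind}\Gamma_j,
\end{equation}
and $\ker q_j$ projects isomorphically onto $\ker\Gamma_j$. For fixed $j$ we have $b_{\pm r}^2=O(r)$. Hence, as $r\to\infty$, the matrix $s_j(r)/r$ has an invertible limit, and
\begin{equation}\label{asym}
\Gamma_j(r)=(r+2j)(r+2j+1)I+3r\,i\Omega+O(1).
\end{equation}
In particular $\Gamma_j$ is meromorphic on $(1,\infty)$, and positive definite for large $r$. If $n=2$, there are no variables $w,z$, and $\Gamma_j=q_j$.

\begin{proposition}\label{dense}
Every metric on $N$ is a $C^\infty$ limit of conformal metrics that have, after scaling, a simple crossing.
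\end{proposition}
\textit{Proof.} If $\min K=0$, a small conformal change makes $\min K<0$, by \eqref{conf}. So we may assume $\min K=\eps=\pm1$. Let $\sigma$ be a minimizing plane, so that $P,Q\ge0$.

\medskip\noindent
\textbf{Step 1.} \textit{After a small perturbation, there is $r_0>1$ such that}
\begin{equation}\label{star}
s_0(r)\text{ is invertible for all }r\ge r_0,\qquad \operatorname{ind}\Gamma_0(r_0)\ge1 .
\end{equation}

For $j=0$ we have
$$s_0^0(r)=r|w_+|^2-r|w_-|^2+2\sqrt{2r}\,\re\langle w_-,z_-\rangle+(r-2)|z_-|^2 .$$
The $2\times2$ matrix acting on $(w_-,z_-)$ has determinant $-r^2$. So $\eps s_0^0(r)$ is non-degenerate for all $r>1$, and its index $\nu$ is constant. For large $r$, the index of $s_0(r)$ is also $\nu$. Since $P,Q\ge0$, the form $s_0(r)$ is negative definite on any subspace where $\eps s_0^0(r)$ is. By \eqref{schur}, it suffices to find $r_0$ such that $s_0$ is invertible on $[r_0,\infty)$ and $\operatorname{ind}q_0(r_0)\ge\nu+1$.

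Suppose first that $s_0$ is invertible on $[\frac32,\infty)$. Since $P,Q\ge0$,
$$q_0(r)\le r(r+1)|u|^2+3r\langle i\Omega u,u\rangle+3\eps s_0^0(r).$$
On $u=\zeta$, the first two terms give $r(r+1)-3r$, which is negative for $r<2$. So $r_0=\frac32$ works.

Otherwise, let $r_1\ge\frac32$ be the largest value at which $s_0$ is singular, and let $0\ne\eta\in\ker s_0(r_1)$. If $\eta$ had $w_\pm=0$, the equation for $w_-$ would give $z_-=0$. Hence some component $(v_a)_l$ of $\eta$ is non-zero. After a perturbation (b), which does not change $s_0$, we can assume that $q_0(r_1)[\eta,u]\neq0$ for some $u\in T_p^\C N$.

Let $U$ be a $\nu$-dimensional space on which $s_0(r_1)$ is negative definite. Add to $u$ a vector of $U$ so that the sum $u'$ is $q_0(r_1)$-orthogonal to $U$. The vector $\eta$ is also orthogonal to $U$, it is null, and it pairs non-trivially with $u'$. So the span of $\eta$ and $u'$ contains a negative vector orthogonal to $U$. Thus $\operatorname{ind}q_0(r_1)\ge\nu+1$, and any $r_0$ slightly larger than $r_1$ works.

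Property \eqref{star} persists under small changes of $\Omega,P,Q$. From now on we no longer use that $\sigma$ is a minimum.

\medskip\noindent
\textbf{Step 2.} \textit{The forms $n_j$ restricted to $u=0$.}

Perturbation (a) changes each of these restrictions by $-\delta$ times a positive definite form. So they are all non-degenerate for all but countably many $\delta$. We fix such a small $\delta$. The remaining perturbations are of type (c). They leave these restrictions and all $s_j$ unchanged, and they replace $\Gamma_j$ by $\Gamma_j-A$.

\medskip\noindent
\textbf{Step 3.} \textit{Condition (i).}

By \eqref{star} and \eqref{asym}, there is a largest $r_2>r_0$ at which $\Gamma_0$ is singular, and $\Gamma_0(r_2)\ge0$. Let $e\in T_pN$ be a real vector that is not orthogonal to the kernel. Adding a small positive multiple of $|\langle u,e\rangle|^2$ lowers the dimension of the kernel by exactly one. Repeating this if necessary, we make the kernel one-dimensional.

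The lowest eigenvalue $\omega(r)$ of $\Gamma_0(r)$ is then simple and analytic near $r_2$. It vanishes at $r_2$ and is positive to the right of $r_2$. Hence $\omega'(r_3)>0$ for $r_3$ slightly larger than $r_2$. After subtracting $\omega(r_3)I$, condition (i) holds at $r_3$.

\medskip\noindent
\textbf{Step 4.} \textit{Conditions (ii) and (iii).}

We perturb once more by $A$ in a small ball. By the implicit function theorem, (i) holds at a point $r(A)$ near $r_3$, and $r(A)$ is an analytic function without critical points. By Baire's theorem, it is enough to show that none of the analytic functions
$$A\mapsto\det\big(n_j-\tfrac12A\big),\qquad A\mapsto\det\big(q_j(k\,r(A))-A\big),\quad (k,j)\ne(1,0),$$
vanishes identically. For the first family this follows from Step 2, because the part of degree $n$ is a non-zero multiple of $\det A$.

Suppose that a function of the second family vanishes identically. Choose an interval of values $r$ of the function $r(A)$ on which $s_j(kr)$ is invertible. For each such $r$, the two polynomials
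$$\det(\Gamma_0(r)-A)\qquad\text{and}\qquad\det(\Gamma_j(kr)-A)$$
vanish on the non-empty real hypersurface $\{r(A)=r\}$ in the space of symmetric matrices. The determinant of the generic symmetric matrix is irreducible over $\C$. Both polynomials have top degree part $\det(-A)$, so they are irreducible as well. They vanish on a common real hypersurface and are therefore equal.

Taking $A$ scalar, we obtain $\tr\Gamma_0(r)=\tr\Gamma_j(kr)$ on an interval. By meromorphic continuation, this holds for all large $r$. Since $\tr\Omega=0$, formula \eqref{asym} gives
$$r(r+1)=(kr+2j)(kr+2j+1)+O(1).$$
This forces $(k,j)=(1,0)$, a contradiction. \hfill$\Box$

\section{Bifurcation and existence of coupled solutions}

\subsection{The bifurcating branch}

Let $g_0$ have a simple crossing $(\sigma,r_*)$. Put $m_*=1/(2r_*)$ and $\kappa=m_*/2$. For metrics $g$ near $g_0$ we keep the coordinates $u$ of $g_0$, and we make the frames $g$-orthonormal by the Gram-Schmidt process. The gradient $\mathcal F(x,m,g)\in\Y$ of $\Lag_m$ is smooth in $(x,m)$, and all its derivatives depend continuously on $g\in C^\infty$.

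\begin{proposition}\label{branch}
For $g$ near $g_0$ and real $y$ near $0$, there are numbers $m_g(y)$ and $m_g(y)$-twisted solutions $x_g(y)$ for the metric $g$, with the following properties.
\begin{enumerate}[(1)]
\item They are smooth in $y$, and they depend continuously on $g$ together with their derivatives. Also, $m_{g_0}(0)=m_*$.
\item The map of $x_g(0)$ is constant, and the map of $x_g(y)$ is non-constant for $y\ne0$.
\item There are metrics $g$ arbitrarily close to $g_0$ for which $m_g''(0)\neq0$.
\end{enumerate}
\end{proposition}
\textit{Proof.} Let $\mathcal K=\C\xi$, viewed as a subspace of the $(1,0)$-block. By Proposition \ref{kernel},
$$\ker\mathcal H_{m_*}=\R(0,i\Psi_{m_*})\oplus\mathcal K\subset\X\cap\Y .$$
Let $\X'$ and $\Y'$ be the $L^2$-orthogonal complements of this kernel. Since $\mathcal H_{m_*}$ is symmetric and of index zero, it is an isomorphism from $\X'$ to $\Y'$. The implicit function theorem gives, for $(y,m,g)$ near $(0,m_*,g_0)$ and $y\in\C$, a locally unique point
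$$x(y,m,g)\in x_{m_*}+y\xi+\X'$$
at which the $\Y'$-component of $\mathcal F$ vanishes. Put $W(y,m,g)=\Lag_m(x(y,m,g))$.

At a critical point of $W$ in $y$, the $\mathcal K$-component of $\mathcal F$ vanishes too. So $\mathcal F=c\,(0,i\Psi_{m_*})$ for some $c\in\R$. By phase invariance, $\mathcal F$ is orthogonal to $(0,i\Psi)$. Since $\Psi$ is close to $\Psi_{m_*}$, we get $c=0$. Thus critical points of $W$ give twisted solutions.

Rotations in $\theta$ act on $\mathcal K$ by multiplication by unit complex numbers, and the construction is equivariant. So $W$ depends on $y$ only through $|y|$. For real $y$ we can write
$$\partial_yW=y\,h(y,m,g),\qquad h=a(m,g)+b(m,g)y^2+O(y^4),$$
with $h$ smooth in $(y,m)$.

By uniqueness, $x(0,m,g_0)=x_m$. Hence $a(m,g_0)=\langle\mathcal H_m\dot x,\dot x\rangle$, where $\dot x=\partial_yx(0,m,g_0)$, and $\dot x=\xi$ for $m=m_*$. This shows that $a(m_*,g_0)=0$. As $\xi$ lies in the kernel, we may compute $\partial_ma(m_*,g_0)$ with any smooth family of vectors through $\xi$ in place of $\dot x$. We take the element of the $(1,0)$-block with the same coefficients as $\xi$. Then \eqref{q} and condition (i) give $\partial_ma(m_*,g_0)\ne0$. We can therefore solve $h=0$ for $m=m_g(y)$, and we set $x_g(y)=x(y,m_g(y),g)$. This proves (1).

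Since $n_0=-\frac32P$ is non-degenerate, $\sigma$ is a non-degenerate critical point of $K$. It continues to a critical plane $\sigma_g$ of $g$. By Lemma \ref{hess} and scaling, $\sigma_g$ gives a $\theta$-independent twisted solution with constant map, close to $x_{m_*}$. After a phase rotation it lies in $x_{m_*}+\X'$, so it equals $x(0,m,g)$. On the other hand, the $u$-component of $\partial_yx$ is close to that of $\xi$, which has a non-zero first Fourier coefficient in $\theta$. Hence the map of $x_g(y)$ is non-constant for small $y\neq0$. This proves (2).

For (3), let $g=e^{2f}g_0$ be perturbation (d), and expand $\Lag_{m_*}$ at $x_{m_*}$. The Dirichlet term and the Dirac term change only at order six or higher. By \eqref{conf}, the curvature term changes by
$$-\frac{3\delta}2\int_{\mathcal C}V^2|u|^4$$
and by terms of order at least five. Adding a quartic form to $\Lag_{m_*}$ changes $W$, up to order four, by the value of that form at $y\xi$. Let $u_\xi\ne0$ be the $u$-component of $\xi$. Then $m_g(0)=m_*$ and
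$$b(m_*,g)=b(m_*,g_0)-6\delta\int_{\mathcal C}V^2|u_\xi|^4 .$$
So $m_g''(0)=-2b/\partial_ma$ is non-zero for all small $\delta$, with at most one exception. \hfill$\Box$

\subsection{Proofs of the main theorems}

\textit{Proof of Theorem \ref{main}.} Consider all metrics $g_0$ with a simple crossing. Let $\mathcal G$ be the set of constant multiples of those metrics $g$ in Proposition \ref{branch} for which $m_g''(0)\ne0$. It is open by (1). It is dense by (3) and Proposition \ref{dense}.

For such a metric $g$, the continuous function $m_g$ is non-constant on every interval $(0,y_0)$. So there are $y_i\downarrow0$ for which $m_g(y_i)$ is admissible. By Lemma \ref{close} and (2), the points $x_g(y_i)$ give smooth solutions on $S^2$. Their maps are non-constant, and their images shrink to a point.

Now let $M$ be a closed spin surface. We pull these solutions back by the maps $F$ of Lemma \ref{cover}. This keeps the image and multiplies the Dirichlet energy by $\deg F$. Choosing the degrees large enough, we obtain \eqref{concl}. For large $i$, the image of $\phi_i$ lies in a small ball, on which the squared distance to the centre is strictly convex. By the maximum principle, a harmonic map from $M$ into such a ball is constant. So $\phi_i$ is not harmonic, and the solution is coupled. \hfill$\Box$

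\medskip

\textit{Proof of Theorem \ref{sym}.} Let $\sigma$ be a plane at which $|K|$ is maximal, and scale so that $K(\sigma)=\eps$. As $R(e_1,e_2)$ preserves $\sigma$, this plane is a Lie triple system. So near $p$, the set $\exp_p\sigma$ is a totally geodesic surface of constant curvature $\eps$. Its tangent bundle is preserved by $R$, and $\nabla R=0$. By \eqref{EL}, a solution with values in this surface is a solution with values in $N$. We may therefore assume that $n=2$ and $P=0$.

Rotations of the target about $p$ are now symmetries. We restrict $\X$ and $\Y$ to the fixed points of the circle action
$$(u,\Psi)(t,\theta)\mapsto\big(e^{-\vartheta\Omega}u,\ e^{i\vartheta}e^{-\vartheta\Omega}\Psi\big)(t,\theta+\vartheta).$$
This action fixes $x_m$ and commutes with the other symmetries. The restriction of $\mathcal H_m$ still has index zero, by the proof of Proposition \ref{kernel}. The fixed maps are $u=e^{\theta\Omega}u(t,0)$. They belong to the blocks with $k=1$, and to the eigenspace $i\Omega=-1$. On this eigenspace, \eqref{q} is multiplication by
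$$(r+2j)(r+2j+1)-3r,\qquad r=1/2m>1.$$
It vanishes only for $j=0$ and $r=2$, and this zero is simple.

So the kernel at $m_*=\frac14$ has the same form as in Proposition \ref{branch}. The proof of (1) and (2) applies with the metric fixed, and $x(0,m)=x_m$. We get a continuous function $m(y)$ with $m(0)=\frac14$, and twisted solutions with non-constant map for small $y\ne0$. For every small $y_0>0$, the set $m((0,y_0))$ is either $\{\frac14\}$ or an interval with interior. In both cases it contains an admissible number, because $\frac14$ is admissible. We conclude as in the proof of Theorem \ref{main}. \hfill$\Box$

\bigskip

\noindent{\bf Concluding Remarks:}

\medskip

The sign in front of $\Rm$ in \eqref{action} plays no role. For the opposite sign, one starts from a maximum of $K$ and replaces $K$ by $-K$ in the definitions of $\eps$, $P$ and $Q$.

Some authors form $\Rm$ with the Hermitian product of spinors. The two versions differ by a term that is quadratic in the imaginary part of the Hermitian Gram matrix of $\psi$. Theorem \ref{sym}, and Theorem \ref{main} for $n=2$, hold for that version as well. Indeed, for a surface target the symmetry $\Psi\mapsto-i\Omega\Psi$ fixes $x_m$ and $\mathcal K$, and hence the whole branch. So $\psi^2=\pm i\psi^1$ in an orthonormal frame. The Lagrangian \eqref{action} is invariant under the unit quaternions generated by $i$ and the quaternionic structure $\mathbf j$ of the spinor bundle. One of them turns this relation into $\psi^2=\pm\mathbf j\psi^1$, and the Hermitian Gram matrix is then real. We make no claim about the Hermitian version for generic metrics in dimension $n\ge3$.

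The maps constructed here factor through $S^2$ and are null-homotopic. We do not know whether coupled solutions exist for every non-flat metric, or in a prescribed non-trivial homotopy class.

\begin{thebibliography}{99}

\bibitem{A} B. Ammann, \emph{Are all Dirac-harmonic maps uncoupled?}, arXiv:2209.03074.

\bibitem{AG} B. Ammann and N. Ginoux, \emph{Dirac-harmonic maps from index theory}, Calc. Var. Partial Differential Equations 47 (2013), 739--762.

\bibitem{AP} M. Artebani and G. P. Pirola, \emph{Algebraic functions with even monodromy}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{Be} B. M. B\'ek\'esi, \emph{A note on coupled Dirac-harmonic maps}, arXiv:2610.10330.

\bibitem{Br} V. Branding, \emph{Some aspects of Dirac-harmonic maps with curvature term}, arXiv:1412.4705.

\bibitem{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Dirac-harmonic maps}, Math. Z. 254 (2006), 409--432.

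\bibitem{CJW} Q. Chen, J. Jost and G. Wang, \emph{Liouville theorems for Dirac-harmonic maps}, arXiv:0712.3164.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{I} T. Isobe, \emph{On the existence of nonlinear Dirac-geodesics on compact manifolds}, Calc. Var. Partial Differential Equations 43 (2012), 83--121.

\bibitem{IM} T. Isobe and A. Maalaoui, \emph{Morse-Floer theory for super-quadratic Dirac-geodesics}, arXiv:1712.08960.

\bibitem{JKTWZ} J. Jost, E. Ke{\ss}ler, J. Tolksdorf, R. Wu and M. Zhu, \emph{From harmonic maps to the nonlinear supersymmetric sigma model of quantum field theory}, arXiv:1710.01519.

\bibitem{JZ1} J. Jost and J. Zhu, \emph{Coupled Dirac-harmonic maps from closed spin tori}, arXiv:2610.09754.

\bibitem{JZ2} J. Jost and J. Zhu, \emph{A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces}, arXiv:2611.38279.

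\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\end{thebibliography}
\end{document}
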